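\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage,tikz,hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\n}{{\mathfrak n}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Planar splines above degree $5r/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A15, Secondary 13D40, 13A35}
\keywords{spline, dimension formula, fat points, Frobenius}

\begin{abstract}
Schumaker's lower bound for the dimension of $C^r$ splines of degree $k$ on a planar triangulation is exact for $k\ge 3r+1$, and is known to fail as late as $k\approx 2.2r$. We show that beyond degree $5r/2+o(r)$ the only possible source of failure is one explicit type of vertex, which we call a kite. For every triangulation we bound the excess dimension in this range in terms of the number of kites. With at most two kites the excess is zero, whatever other degeneracies are present. The constant $5/2$ is optimal: there is a triangulation with two kites whose excess is positive for all $r<k\le 5r/2$.
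\end{abstract}
\maketitle

\section{Introduction}
Let $\Delta$ triangulate a polygonal disk in $\R^2$, with $E$ interior edges and $V$ interior vertices. Write $C^r_k(\Delta)$ for the $C^r$ piecewise polynomials of degree at most $k$. For $k\ge r$, Schumaker \cite{schu} bounds $\dim C^r_k(\Delta)$ from below by
\[
P_\Delta(r,k)=\binom{k+2}{2}+\binom{k-r+1}{2}E-\left(\binom{k+2}{2}-\binom{r+2}{2}\right)V+\sum_v\sum_{j=1}^{k-r}\big(r+1+j(1-n_v)\big)_+,
\]
where $n_v$ counts the slopes at the interior vertex $v$. Call $\dim C^r_k(\Delta)-P_\Delta(r,k)$ the \emph{excess}. It vanishes for $k\ge 4r+1$ by Alfeld--Schumaker \cite{as}, for $k\ge 3r+2$ by Hong \cite{hong}, and for $k=3r+1$ by recent work of Wu--Deng \cite{wd}.

Schenck--Stiller \cite{ss} conjectured that it vanishes for $k\ge 2r+1$. Yuan--Stillman \cite{ys} found a counterexample with $r=2$, and there are now counterexamples for $C^1$ cubics \cite{wd3} and geometry-dependent ones for each $r$ \cite{zdw}. Schenck--Stillman--Yuan \cite{ssy} proved that the excess of the mesh of \cite{ys} persists to degree $(22r+7)/10$, and asked whether either end of the gap between $2.2r$ and $3r$ can be moved. Here both ends are moved to $5r/2$, apart from the following configuration.

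\begin{defn}
A vertex $u$ is a \emph{kite} if it has five distinct consecutive neighbors $y_0,\dots,y_4$, in either direction around $u$, such that $u$ lies on both segments $y_1y_3$ and $y_2y_4$, and $y_0$ lies on the line $y_1y_4$.
\end{defn}

A kite requires three simultaneous collinearities in one star. Singular vertices (four edges on two lines) are not kites, nor are the vertices of the three-direction mesh. The mesh of \cite{ys} has two kites.

\begin{thm}\label{main}
Let $\Delta$ be any triangulation and $\kappa$ its number of kites. There is a constant $C=C(\Delta)$ such that for every prime $p\ge\max(r+1,C)$ and every $k\ge 5p/2+C$,
\[
\dim C^r_k(\Delta)-P_\Delta(r,k)\le(\kappa-2)_+\binom{3p-k-1}{2},
\]
where the binomial coefficient is $0$ for $k\ge 3p-2$.
\end{thm}

For large $x$ there is a prime in $[x-x^{0.525},x]$ by \cite{bhp}. This gives:

\begin{cor}
If $\Delta$ has at most two kites, then $\dim C^r_k(\Delta)=P_\Delta(r,k)$ for all $k\ge 5r/2+O_\Delta(r^{0.525})$. When $r+1$ is prime, this holds for all $k\ge 5r/2+O_\Delta(1)$.
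\end{cor}

\begin{thm}\label{sharp}
There is a triangulation with exactly two kites for which $\dim C^r_k(\Delta)>P_\Delta(r,k)$ whenever $r<k\le 5r/2$.
\end{thm}

The Corollary puts no restriction on the number of collinear edges, T-junctions, crossings or singular vertices. Two things are not proved. With three or more kites we bound the excess but do not show that it vanishes. Also, the error term depends on $\Delta$, so $3r+1$ is not lowered as a bound valid for all $\Delta$ at once.

The proof reduces the dual problem modulo $p$, where it splits into two parts. The first is settled by a local interpolation argument and an Euler count in the style of Cauchy's rigidity theorem. The second is settled by a minimum principle, which holds on every triangulation. The dual formulation comes from \cite{ss1,gs}; it is also used in \cite{wd}, where divisibility by powers of vertex forms is the main tool. Our Wronskian estimates are of Mason--Stothers type \cite{mason}.

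\section{Algebraic preliminaries}
Let $R=\R[x_1,x_2,x_3]$, and let $J(v)$ be generated by the powers $l_\tau^{r+1}$ of the equations of the edges $\tau$ at $v$. By \cite{b,ss1}, the excess is the dimension in degree $k$ of the cokernel of the boundary map $\bigoplus_\tau(l_\tau^{r+1})\to\bigoplus_vJ(v)$, with sums over interior edges and vertices.

Let $R$ act on $S=\R[X_1,X_2,X_3]$ by differentiation. A point $v$ gives a form $L_v\in S_1$ with $lL_v=l(v)$. For a line $l$, the forms $L_v$ with $v\in l$ generate the ideal $I_l$ of a point $[l]$ of the dual plane. Put $m=k-r$. The annihilator of $(l^{r+1})_k$ is $(I_l^m)_k$, so the excess equals $\dim Z-\dim Z_0$, where
\begin{align*}
Z&=\{(F_v):F_v\in S_k,\ F_v=0\text{ on the boundary},\ F_u-F_v\in I_{uv}^m\text{ for each edge }uv\},\\
Z_0&=\{(F_v)\in Z:F_v\in I_{uv}^m\text{ for each edge }uv\}.
\end{align*}

\subsection*{Reduction modulo $p$}
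Take the ring generated by the coordinates of the vertices. Invert every nonzero determinant of three vertices, or of three lines each joining two vertices. For all but finitely many $p$ this ring maps to $\F=\overline{\F}_p$, and the map preserves exactly which such triples are collinear or concurrent.

Under this specialization $\dim Z$ cannot decrease, while $\dim Z_0$ is unchanged. Indeed, grading by the exponent of $L_v$ shows that over any field an interior vertex contributes $\sum_a(k-a+1-n_v(m-a)_+)_+$ to $\dim Z_0$. So until \S\ref{ex} we work over $\F$, with $p$ odd. Angles and cyclic orders refer to the real triangulation.

By \cite{hong} we may assume $k\le 3r+1$. Then $m<2p$ and $k\le 3p-2$. Set
\begin{equation}\label{range}
n=3p-3-k,\qquad\delta=k-2p,\qquad\text{so that}\quad 2n\le p-2C,\quad p+2C\le2\delta<2p.
\end{equation}
Below, $O(1)$ depends only on the largest valence of $\Delta$, and $C$ is large compared with all such constants.

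Let $\n=(X_1^p,X_2^p,X_3^p)$ and $\bar R=R/(x_1^p,x_2^p,x_3^p)$. The action of $R$ factors through $\bar R$, and $S/\n$ is a free $\bar R$-module on $\eta=(X_1X_2X_3)^{p-1}$. For $F\in Z$, define $f_v\in R_n$ by $F_v\equiv f_v\eta\pmod\n$. If $n=-1$, all $f_v$ are zero and only \S\ref{minp} is needed.

For $l\in R_1$ let $D_l$ be the $p$-th Hasse derivative along $l$. If $X,Y,W$ is a basis of $S_1$ with $lX=lY=0$ and $lW=1$, then $D_l(X^aY^bW^c)=\binom cpX^aY^bW^{c-p}$. These operators commute with each other and with $R$, and
\begin{equation}\label{leib}
D_{cl}=c^pD_l,\qquad D_l(L_v^pG)=L_v^pD_lG+l(v)^pG,\qquad D_l(I_l^m)_k=0.
\end{equation}
The last identity uses $r<p$.

If $\sum c_ll^p=0$ with $c_l\in\F$, then the pure $p$-th derivatives cancel in $w=\sum c_lD_l$. So $w$ acts as an element of $\bar R_p$, and it commutes with multiplication by $p$-th powers. Call such a sum a \emph{bend}. It is \emph{proper} if some coefficient is nonzero after proportional forms are collected, and is \emph{at} a point $o$ if all its lines pass through $o$.

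Let $v_i$ be the neighbors of $u$ in counterclockwise order. Let $\ell_i$ vanish at $v_i,v_{i+1}$ and satisfy $\ell_i(u)=1$. Put $\sigma_i=\ell_i-\ell_{i-1}$, which vanishes on $uv_i$. To each interior edge $uv_i$ attach the bend at $v_i$
\[
w^u_{v_i}=D_{\ell_i}-D_{\ell_{i-1}}-D_{\sigma_i}.
\]
Summing the identities $D_{\ell_i}(F_{v_i}-F_{v_{i+1}})=0$ and $D_{\sigma_i}(F_{v_i}-F_u)=0$ gives, at interior and boundary vertices alike,
\begin{equation}\label{wheel}
\sum_iw^u_{v_i}(F_{v_i}-F_u)=0,\qquad\text{hence}\qquad\sum_i(f_{v_i}-f_u)\,w^u_{v_i}=0.
\end{equation}
If $\ell_i=\ell_{i-1}$, then $w^u_{v_i}=0$, and we say $v_i$ is \emph{flat for} $u$. Otherwise $v_i$ is a \emph{corner} of $u$, and $w^u_{v_i}$ has nonzero coefficients on three distinct lines. No edge is flat at both ends. A vertex that is flat for three consecutive neighbors is singular, and a singular vertex is flat for all four.

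\begin{defn}
A \emph{relation} is a family $c_l\in R_n$, indexed by distinct lines, with $\sum c_lD_l=0$ on $S_{p+n}$. It is \emph{nonzero} if some $c_l\ne0$. Its \emph{space} is the span of the $c_l$, and its \emph{rank} is the dimension of this span. It is \emph{centered at} $o$ if all its lines pass through $o$.
\end{defn}

Since $n<p$, a calculation on monomials shows that $c\mapsto cD_l$ identifies $R_n$ with the functionals on $S_{p+n}$ that kill $I_l^{n+1}$. Applying a relation to $L_v^pG$ gives $\sum l(v)^pc_l=0$ for all $v$. Thus in a centered relation any two coefficients lie in the span of the others.

Choose $z\in R_1$ with $z(o)\ne0$ and expand in powers of $z$. A relation centered at $o$ then splits into \emph{components}, one for each $t\le n$. The component of degree $t$ is a relation whose coefficients are binary forms of degree $t$ in the equations of $o$.

\section{Relations among lines}
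\begin{lem}\label{wr}
In this lemma all forms are binary, and $O(1)$ lines through one point are involved.
\begin{enumerate}
\item[(a)] A nonzero relation of degree $t<p$ and rank $z\le3$ has $(z+1)t\ge p-O(1)$. If its space contains a nonzero multiple of $l_1^{\mu_1}$, the right side may be increased by $\mu_1$. If it also contains a nonzero multiple of $l_2^{\mu_2}$, and either $l_1\ne l_2$ or the two multiples are independent, it may be increased by $\mu_1+\mu_2$.
\end{enumerate}
Now let $g\ne0$ have degree $t$, and let $w_0$ be a proper bend. Equations are in $\bar R$.
\begin{enumerate}
\item[(b)] If $w_0hg=0$, where $h\neq0$ has at most two distinct linear factors, then $2t+\deg h\ge p-O(1)$.
\item[(c)] Suppose $w_0g=0$, and bends $w_1,w_2$ satisfy $w_ig\ne0$ and $w_il_i^bg=0$, with $l_1\ne l_2$ and $t+b<p$. Then $4t+2b\ge3p-O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Dehomogenize at a general point, so that the lines are $x-\alpha_l$ and no degree drops. Adjoin symbols $\Lambda_l$ with derivative $1/(x-\alpha_l)$. For a bend $w=\sum c_lD_l$ put $\lambda=\sum c_l\Lambda_l$ and $\nu=\sum c_l\alpha_l^p\Lambda_l$. As a polynomial, $w$ has derivative $-\sum c_l(x-\alpha_l)^{p-1}$. Therefore
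\begin{equation}\label{const}
(w+x^p\lambda-\nu)'=0.
\end{equation}
We will use that the derivative of a rational function has no residues.

(a) In a basis $g_1,\dots,g_z$ of its space, the relation reads $\sum g_iw_i=x^pP+Q$, with proper bends $w_i$ and $\deg P,\deg Q\le t$. Put $\phi=P+\sum g_i\lambda_i$ and $\psi=Q-\sum g_i\nu_i$. By \eqref{const}, the Wronskians satisfy
\[
x^pW(g_1,\dots,g_z,\phi)=-W(g_1,\dots,g_z,\psi).
\]
Column operations remove the $\Lambda_l$ from both sides. So $\Omega=W(g_1,\dots,g_z,\phi)$ is a rational function of degree at most $(z+1)t-p$, with $O(1)$ poles counted with multiplicity.

Since $t<p$, we have $W(g_1,\dots,g_z)\ne0$. Solve $\sum u_ig_i^{(j)}=\phi^{(j)}$ for $0\le j<z$. Then $u_i-\lambda_i$ is rational. If $\Omega=0$, then $u_i'=0$, which is impossible because $\lambda_i'$ has a nonzero residue. So $\Omega\ne0$. A basis element divisible by $l_i^{\mu_i}$ contributes $\mu_i-O(1)$ zeros to $\Omega$, and counting zeros gives (a).

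(b) Write $w_0hg=x^pP+Q$ and put $\rho=(P/hg+\lambda)'$. By \eqref{const}, $x^p\rho=-(Q/hg-\nu)'$, so $\rho$ vanishes to order at least $p$ at infinity. It is nonzero because of its residues, and it has at most $2t+\deg h+O(1)$ poles.

(c) Form $\rho_0,\rho_1,\rho_2$ as in (b), using $h_0=1$ and $h_i=l_i^b$. We first show that they are independent over $\F$. Suppose $\sum\beta_j\rho_j=0$. Taking residues, all coefficients of $\sum\beta_jw_j$ vanish. So $\Phi=\sum\beta_jP_j/h_jg$ has derivative zero. Its poles have order less than $p$, so it is constant. Also $\sum\beta_jQ_j/h_jg=-x^p\Phi$ is bounded at infinity, so both sums vanish. If $\beta_i\ne0$ with $i\in\{1,2\}$, it follows that $h_i$ divides $P_i$ and $Q_i$. Then $w_ig=0$, a contradiction. Hence $\beta_1=\beta_2=0$, and then $\beta_0=0$.

Let $e$ be the dimension of the span of the $\rho_j$ over $\F(x^p)$. The Wronskians of the $e$-element subsets have the form $W_I=\Theta\,\Pi_I(x^p)$, with $\Theta\neq0$ and coprime polynomials $\Pi_I$. The $\Pi_I$ are the Pl\"ucker coordinates of the bundle of dependencies among the $\rho_j$. This is a subbundle of $\mathcal O^3_{\mathbb P^1}$ of rank $3-e$ with no sections, so some $\Pi_I$ has degree at least $3-e$.

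Now $W_I=g^{-e-1}W\big(g,(P_j/h_j+g\lambda_j)_{j\in I}\big)$. So every $BW_I$ is a polynomial, where $B=g^4h_1h_2\prod(x-\alpha_l)^9$. By coprimality, $B\Theta$ is a polynomial too. Since $W_I$ vanishes to order at least $ep$ at infinity, $(3-e)p\le\deg B-ep$.
\end{proof}

\begin{lem}\label{three}
If $w_1,w_2,w_3$ are proper bends at distinct points $o_1,o_2,o_3$, and $\sum g_iw_i=0$ with $g_i\in R_n$, then all $g_i=0$.
\end{lem}
\begin{proof}
Suppose not. Let $t$ be the least order of a nonzero $g_i$ at its own point $o_i$, attained for $i=1$. Let $g$ be the leading binary form of $g_1$, and put $a=n-t$. Each $g_iw_i$ kills the multiples of $L_{o_i}^{a+1}$ in degree $p+n$. Test the equation on multiples of $L_{o_1}^a(L_{o_2}L_{o_3})^{a+1}$. This shows that $w_1g$ kills the binary forms of degree $p+t$ that are divisible by $(L_{o_2}L_{o_3})^{a+1}$ modulo $L_{o_1}$.

If the points are not collinear, use dual coordinates $x,x'$. Every monomial of $w_1g$ has an exponent at most $a$, hence another at least $p-a$. So $(xx')^aw_1g=0$. If the points lie on a line $l$, the same reasoning gives $l^{2a+1}w_1g=0$. In both cases Lemma \ref{wr}(b) gives $2n\ge p-O(1)$, contrary to \eqref{range}.
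\end{proof}

\begin{lem}\label{cent}
\textup{(a)} A nonzero centered relation has rank at least $2$. So it has at least four nonzero coefficients, and with exactly four its rank is $2$.

\textup{(b)} Let relations centered at $o_0\ne o_1$ have spaces $X_0,X_1$, with $\dim X_0\le3$, $\dim X_1=2$ and $X_0\cap X_1\ne0$. Then $\dim X_0=3$ and $X_1\not\subset X_0$. Moreover $X_0\cap X_2=0$ for the space $X_2$ of any rank $2$ relation centered at a point $o_2$ off the line $o_0o_1$.
\end{lem}
\begin{proof}
By Lemma \ref{wr}(a) and \eqref{range}, no component has rank $1$. This gives (a). It also shows that all nonzero elements of $X_i$, for $i=1,2$, have the same order $t_i$ at $o_i$.

Suppose (b) fails, and choose $0\ne g_1\in X_0\cap X_1$. If $\dim X_0=2$, put $g_2=g_1$. If instead $X_1\subset X_0$, complete $g_1$ to a basis $g_1,g_2$ of $X_1$. In these two cases let $o_2=o_1$ and $t_2=t_1$. In the remaining case choose $0\ne g_2\in X_0\cap X_2$.

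Let $t$ be the smaller of the orders of $g_1,g_2$ at $o_0$. Then $g_i$ is divisible by the equation of $o_0o_i$ to the power $(t+t_i-n)_+$. Lemma \ref{wr}(a) at $o_i$ gives $3t_i\ge p+t+t_i-n-O(1)$. So $2t_i>n+t$, and $t_i>t$.

Now consider the component of degree $t$ at $o_0$. If it has rank $2$, then $3t\ge p+t+t_i-n-O(1)$ for some $i$, so $t>t_i$. If it has rank $3$, then passing to this component is injective on $X_0$. Hence $4t\ge p+2t+t_1+t_2-2n-O(1)$, so $2t>t_1+t_2$. Both conclusions are impossible.
\end{proof}

\begin{lem}\label{split}
Suppose each line of a relation passes through one of two points, or one of three noncollinear points, $o_i$. Let $n_i$ be the number of its lines through $o_i$ and no other $o_j$. For three points assume all $n_i\le3$. For two points assume $(n_1,n_2)\le(4,4)$ or $(n_1,n_2)\le(3,5)$. Then the relation is a sum of relations centered at the $o_i$, which use only the given lines and the lines $o_io_j$.
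\end{lem}
\begin{proof}
Put $\mu=n+1$ and $L_i=L_{o_i}$. Distribute the terms among the centers, allowing arbitrary cancelling terms on the lines $o_io_j$. This gives functionals $\alpha_i$ with sum zero. Let $a_i\le\mu$ be least such that $\alpha_i$ kills $(L_i^{a_i})$. Choose the distribution minimizing $\sum a_i$. We must show that all $a_i=0$.

Suppose $a=a_i-1\ge0$. Then $\beta(G)=\alpha_i(L_i^aG)$ is a functional on $(S/L_i)_{p+n-a}$. It kills the multiples of the form $A$ that vanishes to order $\mu-a$ at $[l]$ for each allowed line $l$ through $o_i$. It also kills the multiples of $B=\prod_{j\ne i}L_j^{a_j}$.

Assume it kills the multiples of $\gcd(A,B)=\prod L_j^{b_j}$, where $b_j=\min(a_j,\mu-a)$. Then $\beta=\sum\beta_j$, where $\beta_j$ is a combination of coefficients of monomials $L_j^bW^*$ with $b<b_j$, and $L_i,L_j,W$ is a basis of $S_1$. The same combination of coefficients of $L_i^aL_j^bW^*$ kills $(L_i,L_j)^\mu$, $(L_i^{a+1})$ and $(L_j^{a_j})$. It is therefore a term on the line $o_io_j$. Moving these terms from $\alpha_i$ to the $\alpha_j$ lowers $a_i$ and raises no $a_j$, contrary to minimality.

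Consequently $B\nmid A$, and $\operatorname{lcm}(A,B)$ has degree greater than $p+n-a+1$. By \eqref{range}, for every $i$ with $a_i>0$ we get $a_i+a_j>\mu$ for some $j\ne i$, and
\[
n_i(\mu-a_i)+\sum_{j\ne i}\max(a_j,\mu-a_i)>3\mu-a_i.
\]
The largest $a_i$ exceeds $\mu/2$, and it violates this inequality for three points and in the case $(4,4)$. In the case $(3,5)$ the inequalities give $a_2>2a_1$ and $4a_2<2\mu+a_1$. These force $a_1+a_2<\mu$, a contradiction.
\end{proof}

Given a vertex $u$, call the lines through $u$ \emph{spokes} and all other lines \emph{rim lines}.

\begin{lem}\label{rim}
\textup{(a)} If a relation has at most four nonzero rim coefficients, then either there are none, or they lie on three or four concurrent lines.

\textup{(b)} Let a relation use five distinct rim lines $\ell_i$, $i\in\mathbb Z/5$, with distinct points $v_i=\ell_{i-1}\cap\ell_i$, and only the spokes $uv_i$. If $\ell_1$ belongs to no concurrent triple of the $\ell_i$, then its coefficient is zero.
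\end{lem}
\begin{proof}
To show that the coefficient of a line $\ell$ vanishes, it suffices to find forms of degree $p+n$ with arbitrary $n$-jet at $P=[\ell]$ that vanish to order $n+1$ at the points of all the other lines. Note that $p+n>3(n+1)$.

(a) Suppose $\ell$ is in no concurrent triple. Among the conics through the other rim points there are one that is nonzero at $P$ and two that give local coordinates there. Use $L_u^{n+1}$ times products of $n+1$ such conics, times a form that is nonzero at $P$. So every rim line with a nonzero coefficient lies in a concurrent triple, which proves (a).

(b) Let $P=[\ell_1]$. Let $Q'$ be a conic through the other four rim points and not through $P$. Let $Q$ be a conic through all five. Either $Q$ is smooth, or it is a line pair whose component through $P$ joins the points of two nonconsecutive lines. In both cases its tangent $T$ at $P$ differs from $L_{v_1}$ and $L_{v_2}$.

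The forms $U_0=L_uQ'$, $U_1=L_uQ$ and $U_2=L_u\prod L_{v_i}$ have degrees $3,3,6$. They vanish to orders at least $1,1,2$ at the points of all the other lines. At $P$ their leading terms are $1$, $T$ and $L_{v_1}L_{v_2}$, up to scalars. The binary polynomial ring is generated over $\F[T,L_{v_1}L_{v_2}]$ by $1$ and a linear form. So the multiples of the products $U_0^aU_1^bU_2^c$ with $a+b+2c=n+1$ realize every $n$-jet at $P$.
\end{proof}

\section{Proof of the theorems}
Fix $F\in Z$. We assume that $f_{y_2}=f_u$ for all but at most two kites $u$. This imposes at most $(\kappa-2)_+\binom{n+2}{2}$ linear conditions on $F$. So Theorem \ref{main} follows once we show that $F\in Z_0$.

\subsection{The relation at one vertex}
From now on $v_i$ runs only over the corners of $u$, and $\ell_i$ is the \emph{side} from $v_i$ to $v_{i+1}$. For a boundary vertex, the two ends of its link count as corners. Put $g_i=f_{v_i}-f_u$. A corner is \emph{live} if $g_i\ne0$, and a side is \emph{live} if one of its ends is. Call $u$ \emph{quiet} if it has no live corner.

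Let $\rho$ be the relation \eqref{wheel}, with equal lines collected. The side $\ell_i$ contributes $g_i-g_{i+1}$, and the spoke $uv_i$ contributes a nonzero multiple of $g_i$. Say that four points $y_1,\dots,y_4$ \emph{cross at} $u$ if $u$ lies on both segments $y_1y_3$ and $y_2y_4$.

\begin{lem}\label{local}
Suppose $u$ is not quiet.
\begin{enumerate}
\item[(A)] If $u$ has at most five live sides, then its live corners are four consecutive corners $v_1,\dots,v_4$ crossing at $u$, and $\ell_0$ or $\ell_4$ is the line $v_1v_4$. If $u$ has only four corners, then $g_1=\dots=g_4$.
\item[(B)] Suppose $u$ has exactly six live sides, and consecutive neighbors $y_1,\dots,y_4$ cross at $u$, with $y_1,y_2,y_3$ live corners having the same value of $f$. Then $u$ is a kite.
\end{enumerate}
\end{lem}
\begin{proof}
In case (A), Lemma \ref{three} leaves only four consecutive live corners, or five live corners out of five. The live sides lie on $\ell_0,\dots,\ell_4$. In case (B) the live corners are six out of six, or one run of five, or runs of three and one.

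\smallskip\noindent\emph{Step 1: $\rho$ has at most four nonzero rim coefficients.}
In case (B) this is clear, since the sides $y_1y_2$ and $y_2y_3$ contribute zero. In case (A), suppose that $\ell_0,\dots,\ell_4$ are distinct and all have nonzero coefficients. Put $v_5=\ell_4\cap\ell_0$, and set $g_5=0$ if there are only four live corners. Write $\rho_o$ and $X_o$ for the relation centered at $o$ given by Lemma \ref{split}, and for its space.

\emph{First suppose the five points $v_i$ are distinct.} By Lemma \ref{rim}(b) every $\ell_i$ lies in a concurrent triple, and no four are concurrent. After a cyclic relabelling we therefore have $v_1\in\ell_3$ and $v_2\in\ell_4$, and at most one $g_i$ is zero. Any two of the $v_i$, except $v_3$ and $v_5$, now lie on a common side, so they have different spokes.

Split $\rho$ at $v_1,v_2,u$. The relations at $v_1$ and $v_2$ are nonzero and use four lines each. So they have rank $2$, and all their coefficients are nonzero. Also
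\[
0\ne g_3-g_4\in X_{v_1},\qquad 0\ne g_4-g_5\in X_{v_2},\qquad\dim X_u\le3.
\]
If $uv_3\ne uv_5$, or if $g_3$ or $g_5$ is zero, then $X_u$ contains $g_3,g_4,g_5$. It then meets both $X_{v_1}$ and $X_{v_2}$, contrary to Lemma \ref{cent}.

So $uv_3=uv_5$ and $\dim X_u\le2$. If $g_i=0$ with $i\in\{1,2\}$, the coefficient of $uv_i$ in $\rho_{v_i}$ is cancelled in $\rho_u$, so $X_u$ meets $X_{v_i}$. If $g_4=0$, then $\rho_u$ uses only three lines and vanishes. So $g_3$ and $g_5$ are proportional, and $X_{v_1}$ meets $X_{v_2}$. These cases contradict Lemma \ref{cent} as well.

Thus all five corners are live, and $u$ lies between $v_3$ and $v_5$. The corners $v_1,v_2$ are separated from $v_4$ by the line $v_3v_5$. Hence $v_1$ lies on the ray $v_4v_3$ beyond $v_3$, and $v_2$ lies on the ray $v_4v_5$ beyond $v_5$. This contradicts the cyclic order $v_3,v_4,v_5,v_1,v_2$.

\emph{Otherwise $g_5=0$ and, up to reflection, $v_5=v_1$.} Then $\ell_0,\ell_1,\ell_4$ pass through $v_1$. If $uv_1=uv_3$, split $\rho$ at $v_1,v_2,v_4$. The nonzero relations $\rho_{v_2}$ and $\rho_{v_4}$ have at most four lines each, so both use the line $v_2v_4$, and this line is not a line of $\rho$. Its two coefficients cancel. So two rank $2$ spaces meet, contrary to Lemma \ref{cent}.

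If $uv_1\ne uv_3$, split $\rho$ at $v_1,v_3,u$. Then $X_{v_3}=\langle g_2-g_3,g_3-g_4\rangle$ has dimension $2$, and
\[
0\ne g_4\in X_{v_1}\subset\langle g_1,g_2,g_4\rangle.
\]
If $uv_2=uv_4$, then $\rho_u=0$, so $g_2$ and $g_4$ are proportional. Now $X_{v_1}$ and $X_{v_3}$ are planes in $\langle g_1,g_3,g_4\rangle$, so they meet. If $uv_2\ne uv_4$, then $X_u=\langle g_2,g_4\rangle$ is a plane meeting $X_{v_1}$, and it is contained in $X_{v_1}$ if $\dim X_{v_1}=3$. Both cases contradict Lemma \ref{cent}.

\smallskip\noindent\emph{Step 2: $\rho$ is zero or is centered at a point $o\ne u$.}
Let $X$ be the span of the $g_i$. Form a graph whose nodes are the rim lines, with one edge for each live corner, joining its two sides. In case (B), merge $y_1,y_2,y_3$ into a single edge. This edge is not a loop, since $u$ lies between $y_1$ and $y_3$. Distinct corners join distinct pairs of lines, so in each of the patterns listed above the graph has at most one independent cycle. The rim coefficients are the boundary of the chain $(g_i)$. Hence they sum to zero, and they span a subspace of codimension at most $1$ in $X$.

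If they all vanish, then $\rho$ is centered at $u$ and has rank at most $1$, so it is zero. Otherwise, by Lemma \ref{rim}(a), they lie on three or four lines through a point $o$.

With three lines, they span at most a plane, $\dim X\le3$, and there are at most five spokes. Four concurrent lines would force two different corners to equal $o$, except in case (B) with two runs. In that case $\dim X\le2$ and there are three spokes.

So Lemma \ref{split} gives $\rho=\rho_o+\rho_u$, with $\dim X_o=2$ and $X_o+X_u\subset X$, where $\dim X\le 3$. If $\rho_u\ne0$, then $X_u$ is either a plane meeting $X_o$ or contains $X_o$. Lemma \ref{cent} excludes both, so $\rho_u=0$.

\smallskip\noindent\emph{Step 3.}
By Step 2, at most one spoke has a nonzero coefficient. The spoke of a live corner has a nonzero coefficient unless another live corner lies opposite it.

In case (B), some live corner lies strictly between the rays $uy_4$ and $uy_1$, and no neighbor lies opposite it. So the spoke $y_1y_3$ has coefficient zero. Numbering the corners so that $v_i=y_i$ for $i\le3$, this says $\sigma_1+\sigma_3=0$. Then $\ell_0=\ell_3-\sigma_2$ vanishes at $y_4$. The neighbor $y_0$ preceding $y_1$ lies on $\ell_0$, so $u$ is a kite.

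Now take case (A). With five live corners, exactly one has no opposite corner, say $v_1$, and $v_2,\dots,v_5$ cross at $u$. The point $o$ lies on $uv_1$ and on three sides of the pentagon, so $o=v_1\in\ell_3$. This is impossible, because $v_1$ lies in the sector opposite to that of $v_3v_4$.

So there are four live corners, and by parity they cross at $u$. One of the two spokes has coefficient zero, so $g_1,g_3$ or $g_2,g_4$ are proportional. Suppose neither $\ell_0$ nor $\ell_4$ is the line $v_1v_4$. Then $\ell_0,\dots,\ell_4$ are distinct, the coefficients of $\ell_0$ and $\ell_4$ are nonzero, and $o=\ell_0\cap\ell_4$ lies on neither $\ell_1$ nor $\ell_3$. Hence $g_1=g_2$ and $g_3=g_4$. So $\rho$ has rank $1$, contrary to Lemma \ref{cent}.

Finally, if $u$ has only four corners, no three sides are concurrent. All rim coefficients then vanish, so the $g_i$ are equal.
\end{proof}

Let $u$ be singular. By the lemma, its four neighbors have a common value of $f$. Let $v,v'$ be consecutive neighbors. In the basis $L_u,L_v,L_{v'}$, the ideals $I_{uv}^m$, $I_{uv'}^m$ and $\n$ are monomial. So $F_u-F_v$ is congruent modulo $\n$ to an element of $I_{uv}^m\cap I_{uv'}^m$. Subtracting it from $F_u$ changes $F$ by an element of $Z_0$. We may therefore assume that \emph{every singular vertex is quiet}. Our assumption on kites is unaffected, because neither a kite nor its neighbor $y_2$ is singular.

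For a vertex $u$ that is not quiet, let $N(u)$ count the triangles at $u$ on whose vertices $f$ is not constant. Call $u$ \emph{discounted} if it has consecutive neighbors $y_1,\dots,y_4$ crossing at $u$ with $f_{y_1}=f_{y_2}=f_{y_3}\ne f_u$. Define the \emph{charge} of $u$ to be $N(u)-1$ if $u$ is discounted, and $N(u)$ otherwise.

\begin{lem}\label{charge}
With at most two exceptions, every vertex that is not quiet has charge at least $6$. The exceptions have charge at least $4$.
\end{lem}
\begin{proof}
Suppose $u$ has at most five live sides. Its four live corners define four quadrants. Each quadrant contributes at least $1$ to $N(u)$, and at least $2$ unless it is a single triangle. Since $u$ is not singular, some quadrant is not a single triangle.

If two quadrants are not single triangles, then $N(u)\ge6$. In that case $u$ is not discounted, since otherwise $y_2,y_3$ would be live corners and the $y_i$ would be the four live corners. If just one is not, then $N(u)\ge5$, and $u$ is a kite by Lemma \ref{local}(A).

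Suppose $u$ has at least six live sides. Then $N(u)\ge6$. The charge can be less than $6$ only if $u$ is discounted and each of exactly six live sides contributes one triangle. In that case $y_1$ is a corner, and $u$ is a kite by Lemma \ref{local}(B).

In each exceptional case, $u$ is a kite whose neighbors $y_2,y_3$ are live corners. These two are the only neighbors for which $u$ is flat, so they do not depend on the labelling. By assumption there are at most two such kites.
\end{proof}

\subsection{The Euler count}
\begin{prop}\label{euler}
All $f_v$ are zero.
\end{prop}
\begin{proof}
Close $\Delta$ to a sphere by joining its boundary to a new vertex $\infty$. Declare $\infty$ quiet, with $f_\infty=0$. Since no edge is flat at both ends, adjacent quiet vertices have the same value of $f$. So it suffices to show that every vertex is quiet.

Suppose that $M>0$ vertices are not quiet, and let $T$ count the triangles with no quiet vertex. For each connected component $K$ of the graph induced on the quiet vertices, let $f_K$ be its value. Let $\chi_K\le1$ be the Euler characteristic of its open star, and $b_K$ the number of triangles with exactly one vertex in $K$. Euler's formula gives
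\begin{equation}\label{eu}
6M=12+3T+\sum_K(3b_K-6\chi_K).
\end{equation}

A \emph{fan} at a nonquiet vertex $v$ is a maximal run of quiet neighbors, together with the triangles at $v$ that meet the run. The run lies in one component $K$. Call the fan \emph{equal} if $f_v=f_K$, and \emph{unequal} otherwise. In an unequal fan, $v$ is flat for every vertex of the run. Since $v$ is not singular, such a fan consists of two or three triangles and has angle at least $\pi$. In particular no run surrounds $v$. Thus $K$ has exactly $b_K$ fans, arranged in closed walks around its star.

An unequal fan contributes at most $3$ to $N(v)$. An equal fan contributes the number of unequal fans next to it in the walk, which is at most $2$. So the fans of $K$ contribute at most $3b_K$.

Now let $\chi_K=1$ and $\infty\notin K$. The star of $K$ is an open disk in the plane, and the angles $\theta$ of its fans satisfy $\sum(\pi-\theta)=2\pi$. So at least three fans have $\theta<\pi$, and these are equal fans. We count savings against the allowance of $3$ per fan.

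Each equal fan saves $1$, plus $1$ for each adjacent equal fan. If two successive equal fans are not adjacent, consider the first unequal fan between them. Either it has two triangles and saves $1$, or it has three triangles and its vertex is discounted. No discount is used twice, because a three-triangle unequal fan has angle greater than $\pi$. So each equal fan and each gap between successive equal fans saves at least $1$. The total saving is at least $6$.

It follows that the sum of all charges is at most $3T+\sum_K(3b_K-6\chi_K)+6$, where the last term allows for the component of $\infty$. By \eqref{eu} this equals $6M-6$. By Lemma \ref{charge} the sum is at least $6M-4$, a contradiction.
\end{proof}

\subsection{The minimum principle}\label{minp}
The remaining step uses no assumption on kites.

\begin{prop}
If all $f_v$ are zero, then $F\in Z_0$.
\end{prop}
\begin{proof}
We have $F_v\in\n$. Write $\n/\n^2=\bigoplus X_i^p\,(S/\n)$. By \eqref{leib}, the map $D_l:\n/\n^2\to S/\n$ contracts the first factor with $l$. Suppose $F_v\in(L_v^p)+\n^2$ at two vertices of a triangle. At the third vertex, the contractions along two different edges vanish, so the same holds there. Starting from a boundary edge, we obtain
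\[
F_v=L_v^pa_v+Q_v,\qquad a_v\in S_{p+\delta},\quad Q_v\in(\n^2)_k,
\]
with $a_v=Q_v=0$ on the boundary. Since $\delta<p$, bends kill $(\n^2)_k$. For each interior edge put $s_{uv}=w^u_va_v\in S_\delta$. We need three identities.

First, let $\lambda_u,\lambda_v$ and $\lambda_u',\lambda_v'$ be the barycentric coordinates of $u,v$ in the triangles to the left and right of $uv$. Put $\omega=F_u-F_v$. Passing through the third vertices shows that $D_{\lambda_u}D_{\lambda_v}$ and $D_{\lambda'_u}D_{\lambda'_v}$ both kill $\omega$. Subtracting gives $(D_{\lambda_v'}w^u_v-D_{\lambda_u}w^v_u)\omega=0$. By \eqref{leib}, this says
\begin{equation}\label{anti}
s_{uv}=-s_{vu}.
\end{equation}
In particular $s$ vanishes on edges that meet the boundary.

Next let $u$ be interior, with neighbors $v_i$. Sum the identities $D_{\ell_i}^2(F_{v_i}-F_{v_{i+1}})=0$ to get $\sum(D_{\ell_i}+D_{\ell_{i-1}})w^u_{v_i}(F_{v_i}-F_u)=0$. By \eqref{leib}, the left side is $-2\sum w^u_{v_i}a_u$. Combining this with \eqref{wheel} gives the other two identities:
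\begin{equation}\label{vert}
\Big(\sum_iD_{\sigma_i}\Big)a_u=0,\qquad\sum_iL_{v_i}^p\,s_{uv_i}=0.
\end{equation}

We claim that $s=0$. Call an interior vertex \emph{balanced} if each of its edges has an opposite edge. At a balanced vertex $u$, the bends $w^v_u$ for two opposite edges use the same three lines, or both vanish if $u$ is singular. So the values of $s$ on opposite edges are nonzero scalar multiples of each other. Following the line of an edge with $s\ne0$, we therefore reach an unbalanced vertex with the same value of $s$, up to a scalar.

At an unbalanced vertex $u$, some proper bend $w_0$ at $u$ kills $a_u$. To see this, take an edge $uv$ with no opposite edge. If $v$ is a corner of $u$, use $w_0=\sum D_{\sigma_i}$. If $v$ is flat for $u$, then $s_{uv}=0$, so we may use $w_0=w^v_u$ by \eqref{anti}.

Suppose $s\ne0$. For a vertex $u$ with some $s_{uv}\ne0$, let $c_u$ be the largest $c$ such that $L_u^c$ divides every $s_{uv}$. Choose an unbalanced $u$ with $c=c_u$ minimal, and expand all forms in powers of $L_u$.

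Since $\delta<p$, the second equation in \eqref{vert} is a linear relation with constant coefficients among the $s_{uv_i}$. Any two of the $L_{v_i}^p$ are independent. So the coefficient of $L_u^c$ in $s_{uv_i}$ is nonzero for at least three edges. Choose two of them on different lines $l_1,l_2$, and let $w_1,w_2$ be the corresponding bends at $u$.

Let $a$ be the coefficient of $L_u^c$ in $a_u$. It is a binary form of degree $p+\delta-c$, with $w_0a=0$ and $w_1a,w_2a\ne0$. Follow $l_i$ to the next unbalanced vertex $v$. By minimality, the value of $s$ on this edge is divisible by $L_v^c$. So $w_ia$ is divisible by the $c$-th power of a linear form killed by $l_i$. Hence $l_i^bw_ia=0$ for $b=\delta-2c+1$.

Modulo $p$-th powers, write $a=g\cdot(XY)^{p-1}$, where $X,Y$ are the binary variables and $g$ has degree $t=p-2-\delta+c$. Then $t+b<p$, and Lemma \ref{wr}(c) gives
\[
4p-6-2\delta=4t+2b\ge3p-O(1).
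\]
This contradicts \eqref{range}, so $s=0$.

At an interior vertex $u$, move terms from $L_u^pa_u$ into $Q_u$ so that $D_la_u=0$ for the lines $l$ of two consecutive edges. All the bends $w^v_u$ still kill $a_u$. Going around $u$, we get $D_la_u=0$ for every edge at $u$. Thus $D_l(Q_u-Q_v)=0$ for each edge $uv$ with line $l$.

The forms $Q_v$ are quadratics in $X_1^p,X_2^p,X_3^p$ with coefficients in $S_\delta$, and $D_l$ differentiates the quadratic. The propagation across triangles used at the start now gives $Q_v\in(L_v^{2p})$. So $L_v^p$ divides $F_v$ for every $v$.

Finally, fix an edge $uv$ and a basis $L_u,L_v,W$ of $S_1$. A monomial of $F_u$ outside $I_{uv}^m$ also occurs in $F_v$, so it is divisible by $L_u^pL_v^p$. This is impossible, since $m<2p$. Hence $F\in Z_0$.
\end{proof}

This proves Theorem \ref{main}.

\subsection{Proof of Theorem \ref{sharp}}\label{ex}
We work over $\R$, with the mesh below. It is the configuration of \cite{ys} with the vertex $b$ moved onto the line $ac$, and one triangle added.
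\begin{center}
\begin{tikzpicture}[scale=.85]
\coordinate (w) at (0,2);\coordinate (u) at (0,1);\coordinate (b) at (0,0);
\coordinate (a) at (-1,0);\coordinate (c) at (1,0);
\coordinate (A) at (-3,0);\coordinate (C) at (3,0);
\coordinate (y) at (-2,-2);\coordinate (Y) at (2,-2);
\draw (w)--(A)--(y)--(Y)--(C)--cycle;
\draw (A)--(C) (y)--(w)--(Y) (w)--(b) (a)--(u)--(c) (y)--(b)--(Y);
\node[above] at (w) {$o$};\node[above right] at (u) {$\!u$};
\node[below] at (b) {$b$};\node[above left] at (a) {$a$};\node[above right] at (c) {$c$};
\end{tikzpicture}
\end{center}
The interior vertices are $a=(-1,0)$, $b=(0,0)$, $c=(1,0)$ and $u=(0,1)$. The boundary vertices are $o=(0,2)$, $(\pm3,0)$ and $(\pm2,-2)$. The kites are $a$ and $c$.

Let $r<k\le5r/2$, so that $m\ge1$ and $3(m-r)\le m$. Choose nonnegative integers $\alpha,\beta,\gamma\ge m-r$ with sum $m$ and $\beta\ge1$. Put
\[
F_a=F_u=F_c=\Phi=L_o^rL_a^\alpha L_b^\beta L_c^\gamma,
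\]
and $F_v=0$ at all other vertices. Every edge leaving $\{a,u,c\}$ lies on one of the four lines $oa$, $ob$, $oc$, $ac$. At the corresponding points of the dual plane, $\Phi$ has orders $r+\alpha$, $r+\beta$, $r+\gamma$ and $m$. All are at least $m$, so $F\in Z$. At the point of the line $au$, its order is $\alpha<m$. So $F\notin Z_0$, and the excess is positive. \qed

\medskip
\noindent{\bf Remarks and Open Questions}:
Kites enter the proof only through Lemma \ref{charge}. At a kite of valence five whose four corners have the same value of $f$, the relation \eqref{wheel} is identically zero. The kite then adds a free unknown to the relations at three of its neighbors, and these relations can have one rim line too many for Lemma \ref{rim}. I know of no example in which this produces an excess above degree $5r/2$.
\begin{enumerate}
\item Does the excess vanish for $k\ge 5r/2+o(r)$ when there are three or more kites?
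\item Can the error term be made independent of $\Delta$, and bounded for all $r$?
\end{enumerate}

\end{document}
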